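\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\DeclareMathOperator{\cnt}{cnt}
\DeclareMathOperator{\Ent}{Ent}

\title{A Square-Root Bound for Pure Approximate Nash Equilibria\\
in Lipschitz Anonymous Games}
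\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anonymous games, in which payoffs depend on how many opponents choose each action
but not on who they are, have pure approximate equilibria whose quality is
independent of the number of players, provided that no player affects another's
payoff by more than some $\lambda$. With $m$ actions, the known guarantee is
$O(\lambda m)$, and Daskalakis and Papadimitriou conjectured in 2007 that linear
dependence on $m$ is necessary. We disprove this conjecture. Every such game, with
any number of players, has a pure $O(\lambda\sqrt{m\log m})$-approximate
equilibrium, which is optimal up to the factor $\sqrt{\log m}$. The proof adapts
the purification scheme of Goldberg and Katzman, who round a mixed equilibrium and
then move the dissatisfied players. We round so that the action counts concentrate
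at scale $\sqrt m$, and we build the net effect of the later moves into the
equilibrium that is rounded. We also show that the linear lower bound does hold
for general $m$-dimensional aggregative games.
\end{abstract}

\section{Introduction}

In many games with a large number of players, everyone chooses from the same $m$
actions, and each player cares only about her own choice and about the number of
others making each choice. Such games are called \emph{anonymous}. Different
players may have unrelated preferences, so pure Nash equilibria need not exist.
One therefore looks for a pure \emph{$\epsilon$-approximate} equilibrium, a
choice of actions from which no player can gain more than $\epsilon$ by deviating.

A game is \emph{$\lambda$-Lipschitz} if one player's change of action alters the
payoff of any other player by at most $\lambda$. Daskalakis and Papadimitriou
\cite{DP07} proved that $\lambda$-Lipschitz anonymous games have pure
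$O(\lambda m^2)$-approximate equilibria, however many players there are. Among
their open problems, they asked whether the bound could be made linear in $m$,
and conjectured that a lower bound of order $\lambda m$ holds. The upper bound
$O(\lambda m)$ was later established \cite{AS13,DP15}. It is the natural limit of
the usual method, which finds an equilibrium with fractional action counts and
then pays for rounding each of the $m$ counts to an integer.

Here we show that the conjecture is false, and that the correct exponent of $m$
is $1/2$. Rounding may well move the counts by a total of order $m$. However, if
the players best-respond to the \emph{distribution} of the rounded counts, then
only the fluctuations of their payoffs matter, and these can be made of order
$\lambda\sqrt m$. The main difficulty is to satisfy all players at once when
their number is not bounded by any function of $m$.

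\subsection{Background, Related Work}

\subsubsection*{Lipschitz Games}

Purification in large finite games goes back to Rashid \cite{Ras83}, who used the
Shapley--Folkman lemma, and Kalai \cite{Kal04}, who used sampling. Azrieli and
Shmaya \cite{AS13} showed by sampling that every $n$-player $\lambda$-Lipschitz
game has a pure $\lambda\sqrt{8n\log(2mn)}$-approximate equilibrium. They also
gave binary-action games in which regret $\Omega(\lambda\sqrt n)$ is unavoidable.

Goldberg and Katzman \cite{GK22} proved that finding pure approximate equilibria
of Lipschitz polymatrix games is PPAD-complete for suitable parameters. Their
purification has three steps: obtain a well-supported equilibrium, round it so
that few players have high regret, and move those players to best responses. The
last step costs $O(\lambda)$ for each player moved. For hardness they use a
device that also appears in \cite{AS13}, representing a real number by the
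average behavior of a population. We borrow both the three-step plan and this
device.

\subsubsection*{Anonymous Games}

To our knowledge, $O(\lambda m)$ is the best previous bound that is independent
of $n$, and together with the sampling bound it gives
$O(\lambda\min\{m,\sqrt{n\log(mn)}\})$. Lipschitz anonymous games have also been
studied through best-reply dynamics \cite{Bab13} and payoff queries \cite{GT17},
and they arise from arbitrary anonymous games when actions are randomly perturbed
\cite{GT17,PSS22}. For the complexity of mixed equilibria in anonymous games, see
\cite{DP15,CDO15,Liu26}. Cummings et al.\ \cite{CKRW15} study the wider class of
multi-dimensional aggregative games.

\subsubsection*{Dependent Rounding}

Our rounding is assembled from known parts. Splitting an action into unit slots
is due to Shmoys and Tardos \cite{ST93}, and maximum-entropy rounding of
fractional matchings to Asadpour and Saberi \cite{AS10}. Pemantle and Peres
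\cite{PP14} proved that Lipschitz functions concentrate under distributions with
stable generating polynomials. We need the stronger entropy inequality of Cryan,
Guo and Mousa \cite{CGM21}.

\subsection{Our Contributions}

We address the following question.
\begin{quote}
\emph{What is the least $\kappa(m)$ such that every $m$-action,
$\lambda$-Lipschitz anonymous game, with any number of players, has a pure
$\lambda\kappa(m)$-approximate equilibrium?}
\end{quote}
Theorem~\ref{thm:main} places $\kappa(m)$ between $\Omega(\sqrt m)$ and
$O(\sqrt{m\log m})$. The lower bound is a direct adaptation of an example from
\cite{AS13}. The contribution is the upper bound, which has to overcome two
obstacles.

First, independent sampling makes payoffs fluctuate at scale $\lambda\sqrt n$. We
use a dependent rounding whose fluctuations have scale $\lambda\sqrt m$. It is
continuous in the profile being rounded, so it can be placed inside a fixed-point
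argument.

Second, a union bound over the players would give only
$O(\lambda\sqrt{m\log(mn)})$, which is no improvement when $n$ is exponential in
$m$. We instead allow some players to be dissatisfied and move them afterwards,
as in \cite{GK22}. There may be too many of them to pay $\lambda$ for each. We
therefore add, for every ordered pair of actions, a population of \emph{phantom}
agents who carry out a suitable number of moves in advance. After rounding, real
players take over the phantoms' moves. The action counts stay the same, so the
repair costs nothing.

Section~\ref{sec:agg} shows that no argument using only the dimension of the
count vector can give our bound. If actions may contribute arbitrary vectors of
$\ell_1$ norm at most one, then regret $\Omega(\lambda m)$ is unavoidable.

\section{Preliminaries}

Our notation is as follows.
\begin{itemize}
\item The players are $i\in[n]$ and the actions are $j,k\in[m]$, where $m\ge2$.
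The simplex of distributions on $[m]$ is $\Delta$, and its vertices are
$\ve_1,\dots,\ve_m$. Indicators are written $\I[\cdot]$.
\item For $\vx,\vy\in\R^m$, let $d(\vx,\vy)=\frac12\|\vx-\vy\|_1$. Lipschitz
constants always refer to $d$.
\item Let $\C_N=\{\vc\in\Z^m:\sum_jc_j=N\}$. Negative entries are allowed. On
$\C_N$ the distance $d$ is an integer. For $D\subseteq\C_N$, the set $D^{+s}$
consists of the points of $\C_N$ within distance $s$ of some point of $D$.
\end{itemize}

\subsection{Basic Game Theoretic Concepts}

A \emph{mixed profile} is a point $\vp\in\Delta^n$, where $p_{ij}$ is the
probability that player $i$ gives to action $j$. A \emph{pure profile}
$\va\in[m]^n$ is identified with $(\ve_{a_1},\dots,\ve_{a_n})$. The \emph{count
vector} of a profile is $\cnt(\vp)=\sum_ip_i\in\R^m$.

\begin{definition}[Regret and Equilibrium]
The \emph{regret} of a player in a pure profile is the most she can gain by
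changing her own action. A pure profile in which all regrets are at most
$\epsilon$ is an \emph{$\epsilon$-PNE}.
\end{definition}

\subsection{Lipschitz Anonymous Games}

\begin{definition}[Lipschitz Anonymous Games]
In an \emph{anonymous game}, the payoff to player $i$ in profile $\va$ has the
form $u_i(a_i,\cnt(\va)-\ve_{a_i})$. The game is \emph{$\lambda$-Lipschitz} if
\[|u_i(j,\vz)-u_i(j,\vz')|\le\lambda\,d(\vz,\vz')\]
for all $i,j$ and all nonnegative $\vz,\vz'\in\C_{n-1}$.
\end{definition}

\begin{remark}
Measuring distance by $\|\cdot\|_1$ changes $\lambda$ by a factor of two. We
allow arbitrary real payoffs, so by scaling we may take $\lambda=1$. The games in
our lower bounds can be shifted to have payoffs in $[0,1]$ when $\lambda$ is
small enough.
\end{remark}

For a $1$-Lipschitz game, extend the payoffs to every $\vc\in\R^m$ by
\begin{equation}\label{eq:ext}
U_i(j,\vc)=\min_{\vz}\big(u_i(j,\vz)+d(\vz,\vc)\big),
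\end{equation}
where $\vz$ ranges over the nonnegative points of $\C_{n-1}$. The function
$U_i(j,\cdot)$ is $1$-Lipschitz and agrees with $u_i(j,\cdot)$ on those points.
Define the \emph{gap}
\[r_i(j,\vc)=\max_kU_i(k,\vc)-U_i(j,\vc),\]
which is $2$-Lipschitz in $\vc$. Let $b_i(\vc)$ be the least action with gap zero.

\begin{remark}\label{rem:gap}
Since $d(\vc,\vc-\ve_j)=\frac12$, the regret of player $i$ in $\va$ is at most
$r_i(a_i,\cnt(\va))+1$.
\end{remark}

\subsection{Stable Polynomials and Entropy}

A polynomial is \emph{stable} if it does not vanish when all its variables have
positive imaginary part. Products of linear forms with positive coefficients are
stable. By Hurwitz's theorem, so is any nonzero limit of stable polynomials of
bounded degree. The \emph{generating polynomial} of a random set $S$ is
$\E\prod_{s\in S}z_s$.

For a finitely supported distribution $\mu$, a $\mu$-reversible Markov kernel $P$
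and a positive function $h$, write
\begin{align*}
\Ent_\mu(h)&=\E_\mu[h\ln h]-\E_\mu[h]\ln\E_\mu[h],\\
\mathcal E_P(h)&=\tfrac12\sum_{x,y}\mu(x)P(x,y)
\big(h(x)-h(y)\big)\big(\ln h(x)-\ln h(y)\big).
\end{align*}
We use the following two results.

\begin{theorem}[\cite{COSW04,BB09}]\label{thm:map}
Deleting from a stable polynomial every monomial in which some variable has
degree at least two leaves a polynomial that is stable or zero.
\end{theorem}

\begin{theorem}[\cite{CGM21}]\label{thm:cgm}
Let $\mu$ be a distribution on the $r$-element subsets of a finite set, with a
stable generating polynomial. There is a $\mu$-reversible kernel $P$, each step
of which exchanges at most one element for another, such that
$\Ent_\mu(h)\le r\,\mathcal E_P(h)$ for every positive $h$.
\end{theorem}

The kernel is the bases-exchange walk. In \cite{CGM21} the inequality is proved
for all homogeneous strongly log-concave distributions, a class that contains the
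homogeneous stable ones (see \cite{BH20}).

\section{Results}

\begin{theorem}[Main Result]\label{thm:main}
Every $\lambda$-Lipschitz anonymous game with $m\ge2$ actions has an
$80\lambda\sqrt{m\ln m}$-PNE. For every $m\ge66$ and $\lambda>0$, some such game
has no $\epsilon$-PNE with $\epsilon<\lambda\sqrt m/800$.
\end{theorem}

We prove the two statements in turn, making no attempt to optimize constants.

\subsection{The Upper Bound}

We first construct the rounding and record its properties, in three lemmas that
do not involve payoffs. We then combine them in Lemma~\ref{lem:main}.

\subsubsection*{A Continuous Rounding}

\begin{definition}
A finitely supported distribution $\mu$ on $\C_N$ is \emph{tame} if there is a
$\mu$-reversible kernel $P$, whose steps have $d$-length at most $1$, such that
$\Ent_\mu(h)\le m\,\mathcal E_P(h)$ for every positive $h$.
\end{definition}

Translating a tame distribution by an integer vector gives a tame distribution.

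\begin{lemma}\label{lem:round}
For every number $N$ of agents, there is a continuous map $\vq\mapsto\nu_{\vq}$
from $\Delta^N$ to distributions on $[m]^N$ such that, for $\va\sim\nu_{\vq}$:
\begin{enumerate}[(a)]
\item $\Pr[a_i=j]=q_{ij}$ for all $i,j$, and
$\|\cnt(\va)-\cnt(\vq)\|_\infty\le1$ with probability one;
\item for all $i,j$ and all $D\subseteq\C_N$,
\[\Pr[a_i=j\text{ and }\cnt(\va)\in D]\le q_{ij}\Pr[\cnt(\va)\in D^{+1}];\]
\item the law of $\cnt(\va)$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each action $j$ the \emph{slots} $(j,1),\dots,(j,N)$. By a \emph{matching}
we mean an assignment of all $N$ agents to distinct slots. Let $y_{i,(j,t)}$ be
the length of the interval
\[\Big[\sum_{i'<i}q_{i'j},\ \sum_{i'\le i}q_{i'j}\Big]\cap[t-1,t].\]
The vector $\vy$ is continuous in $\vq$. It gives total weight $1$ to each agent
and at most $1$ to each slot, so it lies in the convex hull $\mathcal P$ of the
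matchings.

For any $\vy\in\mathcal P$, let $\pi_{\vy}$ have maximum entropy among the
distributions on matchings with edge marginals $\vy$. This feasible set is a
nonempty polytope whose right-hand side is given by $\vy$, so by Hoffman's bound
\cite{Hof52} it varies continuously with $\vy\in\mathcal P$ in the Hausdorff
metric. Entropy is continuous and strictly concave. Hence $\pi_{\vy}$ is unique
and continuous in $\vy$. To sample from $\nu_{\vq}$, draw $M\sim\pi_{\vy}$ and
give each agent the action of her slot.

\emph{Part (a).} The marginals are correct by construction. Put $\vx=\cnt(\vq)$.
Slot $(j,t)$ is always occupied if $t\le\lfloor x_j\rfloor$ and is never occupied
if $t>\lceil x_j\rceil$. This gives the bound on the counts. It also shows that
each action has at most one \emph{uncertain} slot, meaning one whose probability
of being occupied lies strictly between $0$ and $1$.

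For the remaining parts we use the standard form of maximum-entropy
distributions. If $\vy$ lies in the relative interior of $\mathcal P$, Lagrange
multipliers give positive weights $w_{is}$ such that
\begin{equation}\label{eq:product}
\pi_{\vy}(M)\ \propto\prod_{(i,s)\in M}w_{is}.
\end{equation}
By continuity, every $\pi_{\vy}$ is a limit of distributions of this form.

\emph{Part (b).} Reading $q_{ij}$ as $\Pr[a_i=j]$, the inequality is preserved
under limits, so assume \eqref{eq:product}. Let $M,M'$ be independent samples.
Every agent has degree $0$ or $2$ in their symmetric difference. Its nontrivial
components are therefore alternating cycles, and alternating paths with slots at
both ends. Exchange the edges of $M$ and $M'$ on the component containing agent
$i$, obtaining matchings $\widetilde M,\widetilde M'$. This operation is an
involution on pairs of matchings, and by \eqref{eq:product} it preserves
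probability. So $\widetilde M,\widetilde M'$ are again independent samples.

Agent $i$ has the same slot in $\widetilde M'$ as in $M$. The sets of slots
occupied by $M$ and by $\widetilde M$ differ by at most one exchange. Thus, if
$M$ gives $i$ action $j$ and has its count vector in $D$, then $\widetilde M'$
gives $i$ action $j$ and $\widetilde M$ has its count vector in $D^{+1}$. The
last two events are independent, which proves (b).

\emph{Part (c).} Under \eqref{eq:product}, the generating polynomial of the set
of occupied slots is proportional to the multi-affine part of
$\prod_i\sum_sw_{is}z_s$. It is stable by Theorem~\ref{thm:map}, and by taking
limits the same holds for every $\pi_{\vy}$. For our $\vy$, divide this
polynomial by the variables of the slots that are always occupied. The quotient
is stable, and it generates the set of occupied uncertain slots. That set has a
fixed size $r\le m$. Since each action has at most one uncertain slot, the set
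corresponds bijectively to $\cnt(\va)$, and one exchange moves $\cnt(\va)$ by
distance $1$. If $r=0$ then $\cnt(\va)$ is constant and there is nothing to
prove. Otherwise apply Theorem~\ref{thm:cgm}.
\end{proof}

Tameness gives concentration. It also implies that sets of arbitrarily small
measure grow quickly when enlarged, which is what will remove the dependence on
$n$.

\begin{lemma}\label{lem:conc}
Let $\mu$ be tame, let $\rho$ be a positive integer, and suppose that
$\eta=e^{-\rho^2/(2m)}$ is less than $\frac12$.
\begin{enumerate}[(a)]
\item If $g$ is $1$-Lipschitz and $t\ge0$, then
$\mu(g\ge\E_\mu g+t)\le e^{-t^2/(2m)}$.
\item If $\mu(D)\ge\frac12$, then $\mu(D^{+2\rho})\ge1-\eta$.
\item If $\mu(D^{+\rho})\le\eta^2$, then $\mu(D)\le8\eta\,\mu(D^{+\rho})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be $1$-Lipschitz, let $\theta>0$ and put $h=e^{\theta g}$. The
logarithmic mean is at most the arithmetic mean, so for every step $(x,y)$ of
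$P$,
\[\big(h(x)-h(y)\big)\big(\ln h(x)-\ln h(y)\big)\le\theta^2\,\frac{h(x)+h(y)}2.\]
Suppose that a set $B$ contains both ends of every step along which $g$ changes.
Summing over those steps and using reversibility gives
\begin{equation}\label{eq:ent}
\Ent_\mu(h)\le\frac{m\theta^2}{2}\,\E_\mu\big[h\,\I[B]\big].
\end{equation}

Part (a) is Herbst's argument. With $B$ the whole space, \eqref{eq:ent} says that
the derivative of $\theta^{-1}\ln\E e^{\theta g}$ is at most $m/2$. Hence
$\E e^{\theta(g-\E g)}\le e^{m\theta^2/2}$, and we apply Markov's inequality with
$\theta=t/m$.

For (b), take $g=d(\cdot,D)$. If $\E g\ge\rho$, then (a) applied to $-g$ would
give $\mu(D)\le\eta<\frac12$. So $\E g<\rho$, and (a) gives $\mu(g>2\rho)\le\eta$.

For (c), we may assume $\mu(D)>0$. Take $g=\max\{0,\rho-d(\cdot,D)\}$,
$B=D^{+\rho}$ and $\theta=\rho/m$. Distances are integers, so $B$ has the
property required for \eqref{eq:ent}. Put $H=\E[h\,\I[B]]$. Then
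\[\eta^{-2}\mu(D)\le H\le\eta^{-2}\mu(B)\le1.\]
Outside $B$ we have $h=1$. Jensen's inequality on $B$ therefore gives
$\E[h\ln h]\ge H\ln(H/\mu(B))$. Also $1\le\E h\le1+H$, so
$\E h\ln\E h\le(1+H)H\le2H$. Substituting into \eqref{eq:ent} and dividing by
$H$,
\[\ln\frac{H}{\mu(B)}\le2+\frac{\rho^2}{2m}.\]
Thus $\mu(D)\le\eta^2H\le e^2\eta\,\mu(B)\le8\eta\,\mu(B)$.
\end{proof}

The rounded profile may differ from $\vq$ for a great many agents. Its count
vector, however, can be reached by a small fractional change.

\begin{lemma}\label{lem:prune}
Let $\vq\in\Delta^N$ and $\va\in[m]^N$ satisfy
$\|\cnt(\va)-\cnt(\vq)\|_\infty\le1$. There is $\vq'\in\Delta^N$ such that
$\cnt(\vq')=\cnt(\va)$, each $q'_{ij}$ lies between $q_{ij}$ and $\I[a_i=j]$, and
$\sum_{i,j}|q'_{ij}-q_{ij}|\le m^2$.
\end{lemma}

\begin{proof}
Form a directed multigraph on $[m]$ that has, for each agent $i$ and each
$j\ne a_i$, an arc from $j$ to $a_i$ carrying flow $q_{ij}$. The vector of net
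inflows is $\cnt(\va)-\cnt(\vq)$. Cancel flow around directed cycles until none
remains. What is left decomposes into simple paths of total value
$d(\cnt(\va),\cnt(\vq))\le m/2$, each with fewer than $m$ arcs. The arc flows
therefore sum to at most $m^2/2$. Obtain $\vq'$ from $\vq$ by having each agent
shift probability along her own arcs, in the amounts that remain.
\end{proof}

\subsubsection*{Proof of the Upper Bound}

From now on, fix
\[\rho=\Big\lceil\sqrt{2m\ln(100m^7)}\Big\rceil,\qquad
\eta=e^{-\rho^2/(2m)}\le\frac1{100m^7},\qquad R=12\rho+4.\]

\begin{lemma}[Main Technical Lemma]\label{lem:main}
Every $1$-Lipschitz anonymous game has a pure profile $\va^*$ such that
$r_i(a_i^*,\cnt(\va^*))\le R$ for every player $i$.
\end{lemma}

\begin{proof}
A \emph{pair} will mean an ordered pair $(j,k)$ of distinct actions. For a player
$i$ and a pair $(j,k)$, let
\[E_{ijk}=\{\vc\in\C_n:\ r_i(j,\vc)>R\text{ and }b_i(\vc)=k\}.\]
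These are the count vectors at which $i$ has to leave $j$ and would like to go to
$k$. Given $\vp\in\Delta^n$, define
\[Z^s_{jk}(\vc)=\sum_{i\in[n]}p_{ij}\,\I\big[\vc\in E_{ijk}^{+s}\big].\]
We have no useful Lipschitz bound for these functions, but the triangle
inequality gives
\begin{equation}\label{eq:mono}
Z^s_{jk}(\vc)\le Z^{s+t}_{jk}(\vc')\qquad\text{whenever }d(\vc,\vc')\le t.
\end{equation}

There are three steps.
\begin{enumerate}[(1)]
\item We find a mixed profile that best-responds to its own rounding. The
rounding includes a planned amount of movement from $j$ to $k$ for each pair.
\item We find an outcome of the rounding in which, for each pair, the players who
have to move are far outweighed by the players who are willing to.
\item We have real players carry out exactly the planned movement, and convert
the result into a pure profile.
\end{enumerate}

\paragraph{Step 1: An equilibrium that anticipates its repair.}
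A \emph{state} consists of a profile $\vp\in\Delta^n$ and a number
$Q_{jk}\in[0,n]$ for each pair. Given a state, let
\[f_{jk}=\max\{0,\ Q_{jk}/m-2m^2\}.\]
For each pair, add a population of $n$ \emph{$(j,k)$-phantoms}. Each of them
plays $k$ with probability $f_{jk}/n$ and plays $j$ otherwise. Let $\vq$ be the
mixed profile of all $N=n+nm(m-1)$ agents, real and phantom. Draw
$\va\sim\nu_{\vq}$ and put
\[\vc=\cnt(\va)-n(m-1)(1,\dots,1)\in\C_n.\]
After this subtraction, a $(j,k)$-phantom contributes $0$ when it plays $j$ and
$\ve_k-\ve_j$ when it plays $k$. Let $\mu$ be the law of $\vc$. By
Lemma~\ref{lem:round}, it is tame and continuous in the state. Its support lies
in a finite set that does not depend on the state.

We claim that some state satisfies both of the following conditions.
\begin{enumerate}[(i)]
\item If $p_{ij}>0$, then $j$ maximizes $\E_\mu U_i(j,\cdot)$.
\item Each $Q_{jk}$ is a median of $Z^{4\rho+2}_{jk}$ under $\mu$. That is, the
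sets $\{Z_{jk}^{4\rho+2}\ge Q_{jk}\}$ and $\{Z_{jk}^{4\rho+2}\le Q_{jk}\}$ both
have measure at least $\frac12$.
\end{enumerate}
Map each state to the set of states whose strategies are supported on its
maximizers and whose numbers are its medians. This set is a nonempty product of
simplices and closed subintervals of $[0,n]$. The maximizers have a closed graph,
by continuity of $\mu$. So do the medians. Indeed, suppose that $\mu_t\to\mu$ and
$Z_t\to Z$ on a finite set, and that $M_t\to M$, where $M_t$ is a median of $Z_t$
under $\mu_t$. For large $t$ we have $\{Z_t\le M_t\}\subseteq\{Z\le M\}$, so
$\mu(Z\le M)\ge\frac12$, and symmetrically $\mu(Z\ge M)\ge\frac12$. Kakutani's
theorem now proves the claim. Fix such a state.

\paragraph{Step 2: Choosing an outcome of the rounding.}
For each pair, define the random variable
\[\Phi_{jk}=\sum_{i\in[n]}\big(p_{ij}+\I[a_i=j]\big)\,\I[\vc\in E_{ijk}].\]
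We show that, with positive probability, every pair satisfies
\begin{equation}\label{eq:good}
Z^{6\rho+2}_{jk}(\vc)\ge Q_{jk}\qquad\text{and}\qquad
\Phi_{jk}\le\frac{Q_{jk}}{6m^5}.
\end{equation}
Fix a pair, and drop the subscripts $jk$ from $Z$, $Q$, $\Phi$ and $E_{ijk}$.

By (ii) and Lemma~\ref{lem:conc}(b), with probability at least $1-\eta$ the
vector $\vc$ is within distance $2\rho$ of a point where $Z^{4\rho+2}\ge Q$. By
\eqref{eq:mono}, the first inequality of \eqref{eq:good} then holds.

For the second inequality, let $G=\{Z^{4\rho+2}\le Q\}^{+2\rho}$. As before,
$\mu(G)\ge1-\eta$. By \eqref{eq:mono}, we have $Z^{\rho+1}\le Q$ throughout
$G^{+(\rho+1)}$. Put $D_i=(E_i\cap G)^{+1}$. Then
$D_i^{+\rho}\subseteq E_i^{+(\rho+1)}\cap G^{+(\rho+1)}$, and so
\begin{equation}\label{eq:sum}
\sum_ip_{ij}\,\mu(D_i^{+\rho})\le
\E_\mu\Big[Z^{\rho+1}\,\I\big[G^{+(\rho+1)}\big]\Big]\le Q.
\end{equation}

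Next we check that the sets in \eqref{eq:sum} are small. Suppose $p_{ij}>0$. The
function $g=\frac12\big(U_i(k,\cdot)-U_i(j,\cdot)\big)$ is $1$-Lipschitz, and
$\E_\mu g\le0$ by (i). It exceeds $R/2=6\rho+2$ on $E_i$, so it exceeds $5\rho$
on $E_i^{+(\rho+1)}$. Lemma~\ref{lem:conc}(a) gives
$\mu(D_i^{+\rho})\le\eta^{25}\le\eta^2$. Hence, by Lemma~\ref{lem:conc}(c),
\begin{equation}\label{eq:grow}
\mu(D_i)\le8\eta\,\mu(D_i^{+\rho})\qquad\text{whenever }p_{ij}>0.
\end{equation}
Applying Lemma~\ref{lem:round}(b), and then \eqref{eq:grow} and \eqref{eq:sum},
\begin{align*}
\E\big[\Phi\,\I[\vc\in G]\big]
&=\sum_i\Big(p_{ij}\,\mu(E_i\cap G)+\Pr[a_i=j\text{ and }\vc\in E_i\cap G]\Big)\\
&\le2\sum_ip_{ij}\,\mu(D_i)\ \le\ 16\eta Q.
\end{align*}
By Markov's inequality, the event that $\vc\in G$ and $\Phi>Q/(6m^5)$ has
probability at most $96m^5\eta$. (If $Q=0$, it has probability zero.)

Summing over pairs, the probability that \eqref{eq:good} fails somewhere is at
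most $m^2(2+96m^5)\eta<1$. Fix an outcome $\va$ in the support of $\nu_{\vq}$ for
which \eqref{eq:good} holds for all pairs. From here on, $\vc$ denotes the
corresponding fixed vector.

\paragraph{Step 3: Repair without changing the counts.}
Apply Lemma~\ref{lem:prune} to $\vq$ and $\va$. Let $\vp'$ be the part of $\vq'$
belonging to the real players. In $\vq'$ the $(j,k)$-phantoms still use only $j$
and $k$. Let $F_{jk}$ be the total probability that they give to $k$. Then
\begin{equation}\label{eq:balance}
\vc=\cnt(\vp')+\sum_{(j,k)}F_{jk}(\ve_k-\ve_j).
\end{equation}
Moreover $|F_{jk}-f_{jk}|\le m^2$, and $F_{jk}=0$ whenever $f_{jk}=0$.

Define the \emph{forced} players and the \emph{willing} players of a pair by
\[S_{jk}=\{i:\vc\in E_{ijk}\}\quad\subseteq\quad
T_{jk}=\big\{i:\vc\in E_{ijk}^{+(6\rho+2)}\big\}.\]
For fixed $j$, the sets $S_{jk}$ partition the players with $r_i(j,\vc)>R$. If
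$i\in T_{jk}$, then $k$ has gap zero at some point within distance $6\rho+2$ of
$\vc$, so
\begin{equation}\label{eq:willing}
r_i(k,\vc)\le2(6\rho+2)=R.
\end{equation}

The willing mass $W_{jk}=\sum_{i\in T_{jk}}p'_{ij}$ satisfies
\begin{equation}\label{eq:supply}
W_{jk}\ge mF_{jk}.
\end{equation}
This is trivial if $f_{jk}=0$. Otherwise
$mF_{jk}\le m(f_{jk}+m^2)=Q_{jk}-m^3$, while \eqref{eq:good} and
Lemma~\ref{lem:prune} give $W_{jk}\ge Q_{jk}-m^2$.

The forced mass $\sum_{i\in S_{jk}}p'_{ij}$ is at most $\Phi_{jk}$, because
$p'_{ij}\le p_{ij}+\I[a_i=j]$. Call a pair \emph{heavy} if $Q_{jk}\ge6m^3$, and
\emph{light} otherwise. A heavy pair has
$F_{jk}\ge Q_{jk}/m-3m^2\ge Q_{jk}/(2m)$. So \eqref{eq:good} gives
\begin{equation}\label{eq:forced}
\sum_{i\in S_{jk}}p'_{ij}\le F_{jk}\ \text{ for heavy pairs},\qquad
\sum_{i\in S_{jk}}p'_{ij}<\frac1{m^2}\ \text{ for light pairs}.
\end{equation}

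Fix an action $j$. Given numbers $\tau_k\in[0,1/m]$ for $k\ne j$, redistribute
the masses $p'_{ij}$ as follows.
\begin{itemize}
\item For every $k\ne j$, each $i\in T_{jk}$ moves mass $\tau_kp'_{ij}$ from $j$
to $k$. In total, a player moves at most $p'_{ij}$.
\item Then, for every heavy pair $(j,k)$, each $i\in S_{jk}$ moves all that
remains of $p'_{ij}$ to $k$.
\end{itemize}
The mass moved from $j$ to $k$ is $\tau_kW_{jk}+L_k(\tau)$, where $L_k(\tau)$ is
the amount moved by the second rule. The function $L_k$ is continuous, and
$0\le L_k\le F_{jk}$ by \eqref{eq:forced}. Consider the map
\[\tau\ \longmapsto\ \Big(\frac{F_{jk}-L_k(\tau)}{W_{jk}}\Big)_{k\ne j}.\]
If $W_{jk}=0$, then $F_{jk}=L_k=0$, and we define that coordinate to be $0$. By
\eqref{eq:supply}, the map sends $[0,1/m]^{m-1}$ to itself, so it has a fixed
point. At that point, exactly $F_{jk}$ is moved from $j$ to $k$, for every $k$.

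Do this for every $j$, each time redistributing only the original masses
$p'_{ij}$. By \eqref{eq:balance}, the resulting profile $\vp''\in\Delta^n$ has
$\cnt(\vp'')=\vc$. By \eqref{eq:willing}, all the mass that moved now lies on
actions of gap at most $R$. Any mass left on an action of larger gap is forced
mass of a light pair. There are fewer than $m^2$ pairs, so \eqref{eq:forced}
gives
\begin{equation}\label{eq:cost}
\sum_{i,j}p''_{ij}\,\I[r_i(j,\vc)>R]<1.
\end{equation}
Finally, the profiles in $\Delta^n$ with count vector $\vc$ form a nonempty
transportation polytope with integer margins, so its vertices are pure profiles.
Let $\va^*$ be a vertex minimizing the linear function in \eqref{eq:cost}. Its
value is a nonnegative integer less than $1$. Thus $\cnt(\va^*)=\vc$ and
$r_i(a^*_i,\vc)\le R$ for every $i$.
\end{proof}

By Remark~\ref{rem:gap}, the profile $\va^*$ is a $(12\rho+5)$-PNE. For $m\ge2$
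we have $\ln(100m^7)\le14\ln m$, so
\[12\rho+5\le12\sqrt{28m\ln m}+17\le80\sqrt{m\ln m}.\]
Rescaling by $\lambda$ proves the first statement of Theorem~\ref{thm:main}.

\subsection{The Lower Bound}

We follow the zero-sum sign-matrix example of Azrieli and Shmaya \cite{AS13}, and
make it anonymous by reserving two actions for each player.

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:main}]
Let $\ell=\lfloor m/66\rfloor\ge m/132$. We first find
$H\in\{\pm1\}^{32\ell\times\ell}$ such that
\[\|H\vy\|_1\ge\ell^{3/2}\qquad\text{for all }\vy\in\{\pm1\}^\ell.\]
Choose $H$ uniformly at random and fix $\vy$. The entries of $H\vy$ are
independent, with second moment $\ell$ and fourth moment at most $3\ell^2$. By
the Paley--Zygmund inequality, each has absolute value at least $\sqrt\ell/2$
with probability at least $3/16$. By Hoeffding's inequality, the probability that
fewer than $2\ell$ entries are this large is at most $e^{-\ell}$. Since
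$2^\ell e^{-\ell}<1$, a suitable $H$ exists.

The game has a player for each row and each column of $H$. Each of these $33\ell$
players owns two of the $m$ actions, labelled $+1$ and $-1$. Given a count
vector, let $x_i$ be the count of row $i$'s action $+1$ minus the count of her
action $-1$. Define $y_j$ in the same way for column $j$. For playing her own
action $\sigma\in\{\pm1\}$, row $i$ receives $\sigma(H\vy)_i$ and column $j$
receives $-\sigma(H^\top\vx)_j$. Any other action pays $-\ell$. This game is
anonymous and $2$-Lipschitz, and every player always has an action with
nonnegative payoff.

Consider a pure profile. A player using an action that she does not own has
regret at least $\ell$. If there is no such player, then $\vx$ and $\vy$ are sign
vectors and the payoffs sum to zero. The best-response payoffs sum to at least
$\|H\vy\|_1\ge\ell^{3/2}$. In both cases some player has regret at least
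$\sqrt\ell/33$. After scaling by $\lambda/2$, the game is $\lambda$-Lipschitz and
this regret is at least $\lambda\sqrt\ell/66\ge\lambda\sqrt m/800$.
\end{proof}

Theorem~\ref{thm:main} improves the guarantee of the flow algorithm of
\cite{DP07}, and it extends to games with several classes of players.

\begin{corollary}
An $80\lambda\sqrt{m\ln m}$-PNE of a $\lambda$-Lipschitz anonymous game can be
found with $(n+1)^{m-1}\operatorname{poly}(n,m)$ payoff evaluations and
arithmetic operations.
\end{corollary}

\begin{proof}
Enumerate the nonnegative $\vc\in\C_n$. Once $\vc$ is fixed, each player's regret
depends only on her own action. A maximum-flow computation therefore finds a
profile with count vector $\vc$ that meets the regret bound, if there is one.
\end{proof}

\begin{corollary}\label{cor:classes}
Suppose that the players of a $\lambda$-Lipschitz game are divided into $t$
classes, and that payoffs depend on the other players only through the count
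vector of each class. Then the game has an $80\lambda\sqrt{tm\ln(tm)}$-PNE.
\end{corollary}

\begin{proof}
Give each class its own copy of the $m$ actions. Scale so that $\lambda=1$, and
extend the payoffs to all count vectors on these $tm$ actions as in
\eqref{eq:ext}. For actions outside her class, give a player a constant payoff so
low that her regret there always exceeds the stated bound. Now apply
Theorem~\ref{thm:main}.
\end{proof}

For $t=n$ and fixed $m$, Corollary~\ref{cor:classes} gives the
$O(\lambda\sqrt{n\log n})$ bound of \cite{AS13} for arbitrary Lipschitz games.

\section{Lower Bound for General Aggregators}\label{sec:agg}

In an \emph{$m$-dimensional aggregative game}, each action of each player
contributes a vector in $\R^m$ of $\ell_1$ norm at most $1$. A player's payoff
depends on her action and on the sum of the other players' contributions. The
game is $\lambda$-Lipschitz if payoffs are $\lambda$-Lipschitz in that sum.
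Anonymous games are the case in which action $j$ always contributes $\ve_j$. For
this wider class, the linear lower bound is true.

\begin{theorem}\label{thm:agg}
For every even $m$ and every $\lambda>0$, there is a binary-action,
$m$-dimensional, $\lambda$-Lipschitz aggregative game that has no $\epsilon$-PNE
with $\epsilon<\lambda m/8$.
\end{theorem}

\begin{proof}
Let $\ell=m/2$, and write the sum of all contributions as
$(\vx,\vy)\in\R^\ell\times\R^\ell$. There are two kinds of players.
\begin{itemize}
\item For each $j\in[\ell]$, a \emph{core} player chooses $x_j\in\{\pm1\}$ and
contributes $(x_j\ve_j,0)$. She receives $-x_j\bar y_j$, where $\bar y_j$ is
$y_j$ clipped to $[-\ell,\ell]$.
\item For each $\vs\in\{\pm1\}^\ell$, there is a population of $\ell^2$ players.
An \emph{inactive} member contributes $0$ and receives $0$. An \emph{active}
member contributes $(0,\vs/\ell)$ and receives $\langle\vs,\vx\rangle-\ell/2$.
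\end{itemize}
This game is $2$-Lipschitz. Suppose that all regrets in some pure profile are
below $\ell/2$. Then every member of population $\vx$ is active, and any
population $\vs$ with an active member has $\langle\vs,\vx\rangle>0$. Hence
$\langle\vx,\vy\rangle\ge\ell^2$, so $x_jy_j\ge\ell$ for some $j$. Core player
$j$ then has regret $2\ell$, a contradiction. Scaling by $\lambda/2$ gives the
bound $\lambda\ell/4=\lambda m/8$.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:agg} together show that anonymous games have
better pure equilibria than their dimension alone would explain. Our proof uses
the extra structure in two places. Assignments of players to actions are
matchings, which gives the rounding its concentration. Also, a change of action
has fewer than $m^2$ possible directions, which lets us plan the repair with one
number for each direction.

We have determined the exponent of $m$ in $\kappa(m)$, but a factor of
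$\sqrt{\log m}$ remains between the bounds. It comes from taking $\eta$ inverse
polynomial in $m$ in Step~2, and we do not know whether it is necessary.

It would also be interesting to locate the boundary between the square-root and
linear regimes. A natural next case is that of players who choose bases of
matroids on $m$ resources, with payoffs that are arbitrary Lipschitz functions of
the load vector. The entropy inequality of \cite{CGM21} holds for general
matroids, but Lemma~\ref{lem:round}(b) and the repair step would need new
arguments.

\begin{thebibliography}{99}
\small
\bibitem{AS10} A.~Asadpour and A.~Saberi. An approximation algorithm for max-min
fair allocation of indivisible goods. \emph{SIAM J. Comput.} 39(7), 2010.
\bibitem{AS13} Y.~Azrieli and E.~Shmaya. Lipschitz games. \emph{Math. Oper. Res.}
38(2), 2013.
\bibitem{Bab13} Y.~Babichenko. Best-reply dynamics in large binary-choice
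anonymous games. \emph{Games Econ. Behav.} 81, 2013.
\bibitem{BB09} J.~Borcea and P.~Br\"and\'en. The Lee--Yang and P\'olya--Schur
programs II: Theory of stable polynomials and applications. \emph{Comm. Pure
Appl. Math.} 62(12), 2009.
\bibitem{BH20} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann. of
Math.} 192(3), 2020.
\bibitem{CDO15} X.~Chen, D.~Durfee and A.~Orfanou. On the complexity of Nash
equilibria in anonymous games. \emph{STOC}, 2015.
\bibitem{COSW04} Y.-B.~Choe, J.~Oxley, A.~Sokal and D.~Wagner. Homogeneous
multivariate polynomials with the half-plane property. \emph{Adv. Appl. Math.}
32, 2004.
\bibitem{CGM21} M.~Cryan, H.~Guo and G.~Mousa. Modified log-Sobolev inequalities
for strongly log-concave distributions. \emph{Ann. Probab.} 49(1), 2021.
\bibitem{CKRW15} R.~Cummings, M.~Kearns, A.~Roth and Z.~S.~Wu. Privacy and
truthful equilibrium selection for aggregative games. \emph{WINE}, 2015.
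arXiv:1407.7740.
\bibitem{DP07} C.~Daskalakis and C.~H.~Papadimitriou. Computing equilibria in
anonymous games. \emph{FOCS}, 2007.
\bibitem{DP15} C.~Daskalakis and C.~H.~Papadimitriou. Approximate Nash equilibria
in anonymous games. \emph{J. Econ. Theory} 156, 2015.
\bibitem{GK22} P.~W.~Goldberg and M.~Katzman. PPAD-complete pure approximate Nash
equilibria in Lipschitz games. arXiv preprint, July 2022.
\bibitem{GT17} P.~W.~Goldberg and S.~Turchetta. Query complexity of approximate
equilibria in anonymous games. \emph{J. Comput. Syst. Sci.} 90, 2017.
\bibitem{Hof52} A.~J.~Hoffman. On approximate solutions of systems of linear
inequalities. \emph{J. Res. Nat. Bur. Standards} 49(4), 1952.
\bibitem{Kal04} E.~Kalai. Large robust games. \emph{Econometrica} 72(6), 2004.
\bibitem{Liu26} Z.~Liu. On the limits of anonymity in equilibrium computation.
arXiv:2610.16848, 2026.
\bibitem{PP14} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals
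of determinantal and other strong Rayleigh measures. \emph{Combin. Probab.
Comput.} 23(1), 2014.
\bibitem{PSS22} R.~Peretz, A.~Schreiber and E.~Schulte-Geers. The Lipschitz
constant of perturbed anonymous games. \emph{Int. J. Game Theory} 51(2), 2022.
\bibitem{Ras83} S.~Rashid. Equilibrium points of non-atomic games: Asymptotic
results. \emph{Econ. Lett.} 12, 1983.
\bibitem{ST93} D.~B.~Shmoys and \'E.~Tardos. An approximation algorithm for the
generalized assignment problem. \emph{Math. Program.} 62, 1993.
\end{thebibliography}

\end{document}
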